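\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Auctions with Tokens under Moral Hazard:\\ A First-Best Monetary Policy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I study a repeated auction settled in the auctioneer's own token, when revenues depend on his non-contractible effort. \cite{canidio2023} shows that burning the tokens received as payment is optimal without moral hazard, and finds a trade-off between early revenues and incentives with it. I show that a simple supply rule removes this trade-off: burn all payments, and mint for the auctioneer only when the value of the outstanding tokens exceeds a cap. For every finite horizon and every concave utility function, effort is efficient and the auctioneer receives the whole surplus in the first period, without risk. By contrast, the policies studied previously lose an amount proportional to the horizon. I also compute the best payoff attainable with dollars, for every cost of misappropriating revenues. Under limited liability, dollars never beat tokens. Under unlimited liability, they do so exactly when this cost exceeds an explicit threshold.
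\end{abstract}

\section{Introduction}

An auctioneer who accepts only his own token can raise money today by selling the tokens that bidders will need tomorrow. \cite{canidio2023} shows how far this can go. If every token received as payment is burned, the initial sale collects the present value of all future revenues, and no other monetary policy in his model does better. But an auctioneer who has sold all his future revenues has no reason to keep supplying valuable objects. With non-contractible effort, Canidio therefore finds that tokens must sacrifice either early revenues or incentives. His Proposition 3 concludes that tokens are preferred when dollar revenues are sufficiently easy to misappropriate, and that dollars combined with a contingent security are preferred when misappropriation is sufficiently costly.

This leaves three questions open. What is the best monetary policy under moral hazard, among all policies? How close does it come to the first best? And where exactly is the boundary between tokens and dollars?

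I consider a finite sequence of auctions, each preceded by an observable but non-contractible effort choice. The auction format, the distribution of valuations and the effort technology are general. The auctioneer may be risk averse and impatient, and he may trade tokens freely.

I show that the following \emph{cap policy} is first best (Proposition \ref{prop:main}). All payments are burned. In each period, tokens trade after effort is chosen and before the auction takes place. If the outstanding tokens would be worth more than a preset cap, new tokens are minted for the auctioneer until they are worth exactly the cap. He therefore receives the full marginal return on effort above the cap, and nothing if he shirks. When the cap equals the present value of the remaining surplus, the newly minted tokens just reimburse the efficient effort. Everything else is capitalized in the initial sale. Hence the conclusion that Canidio reaches without moral hazard survives moral hazard with no loss.

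The policy uses an instrument that is absent from Canidio's model, and some such instrument is necessary. In his specification, every policy that acts only at the end of a period falls short of the first best by an explicit amount, and the policies he studies lose an amount proportional to the number of periods (Proposition \ref{prop:loss}). The additional trading round, on the other hand, is not essential. A risk-neutral, cash-abundant auctioneer reaches the first best with a right to buy back the tokens at a fixed price, even if investors cannot observe effort (Proposition \ref{prop:recall}).

The second part of the paper compares tokens with dollars. A single formula gives the best payoff attainable with tokens, with dollars, or with any split of payments between the two, for every horizon and every cost of misappropriation (Proposition \ref{prop:value}). If the auctioneer cannot be made to pay more than the revenues he declares, tokens are optimal however costly misappropriation is. If he can, dollars are strictly better exactly when that cost exceeds a threshold, which depends neither on the horizon nor on his impatience.

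Finally, I allow effort to have lasting effects and demand to be correlated over time. The first best remains attainable if token holders set the cap in each period (Proposition \ref{prop:general}). This version of the policy can be written without knowing anything about demand or costs.

\subsection*{Literature review}

The closest paper is \cite{canidio2023}. I take from it the environment, the two frictions, and the observation that burning turns the token into a claim on future revenues. He also notes that selling tokens before the first auction removes first-period risk. Proposition \ref{prop:main} extends his Proposition 2 and Corollary 1 to moral hazard and to a comparison with all financial arrangements. Proposition \ref{prop:value} and Corollary \ref{cor:threshold} replace the two limiting cases in his Proposition 3 with an exact comparison, in which both tokens and contracts are designed optimally.

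Several papers study how tokens affect an entrepreneur's effort. \cite{malinova2023} show that a presale combined with incremental revenue sharing can finance more ventures than equity. \cite{garratt2022} find that, depending on market characteristics, a coin offering can be the only form of finance that induces optimal effort. See also \cite{gryglewicz2021} and \cite{chod2022}. In \cite{canidio2018} and \cite{dong2026}, incentives come from retained tokens and are threatened when those tokens can be sold. Here the auctioneer retains nothing and no lock-up is needed. \cite{kiayias2023} study the optimal token supply when the objective is to make tokens an efficient means of payment.

The incentive mechanism has well-known antecedents in contract theory. The cap makes outside tokens resemble debt, whose incentive properties are studied by \cite{innes1990}. Fixed-price options are used to support observable but unverifiable effort by \cite{demski1991} and \cite{noldeke1995}. \cite{hermalin1991} show that trading after effort is observed can reconcile incentives with insurance, and \cite{holmstrom1993} study market prices as measures of performance. Minting when the price exceeds a target is familiar from stablecoin design \citep{sams2014}. My contribution is to combine these ideas with burning into a self-enforcing supply rule, to prove that it is optimal in the repeated auction when the auctioneer can trade, and to quantify its advantage over the alternatives.

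\section{The model}\label{sec:model}

One object is auctioned in each period $t\in\{1,\dots,T\}$. I use the formulation of \cite{canidio2023} in which bidders are short lived and buy tokens only to settle their payments. Tokens are held over time by competitive investors, who are risk neutral and cash abundant. Their discount factor is $\delta\in(0,1]$, and the risk-free gross return is $1/\delta$.

At the start of period $t$, the auctioneer chooses effort $e_t$ from a compact set $E_t$. Its cost $\psi_t(e_t)\geq0$ is continuous, and some element of $E_t$ is costless. Effort is observable but not contractible. The auction then determines total payments $X_t\in[0,\bar X]$, expressed in dollars. Given $e_t$, these payments are independent of the past, and their mean $r_t(e_t)$ is continuous. Nothing else about the auction will matter.\footnote{The choice of a format or of a reserve price can be made part of $e_t$. The model without moral hazard is the case $\psi_t\equiv 0$.} Define
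\[
s_t\equiv\max_{e\in E_t}\{r_t(e)-\psi_t(e)\},\qquad W_t\equiv\sum_{j=t}^T\delta^{j-t}s_j,\qquad W_{T+1}\equiv0 .
\]
I assume $s_t>0$, and call an effort level \emph{efficient} if it attains $s_t$.

The auctioneer maximizes $\E\sum_t\beta^{t-1}U(C_t)$, where $\beta\in(0,1]$ and $C_t$ is consumption, net of all costs. I consider two cases, which correspond to the two parts of Canidio's paper.
\begin{itemize}
\item[(A)] $U$ is continuous, strictly increasing and concave on $[0,\infty)$, and consumption must be nonnegative. The auctioneer has initial assets $w_1\geq0$. He can save but not borrow.
\item[(B)] The auctioneer is risk neutral and cash abundant: $U(C)=C$, and $C$ may be negative. Moreover $\beta\leq\delta$. He then has no use for savings, so I omit them and set $w_1=0$.
\end{itemize}

Some results concern the \emph{quadratic specification}, which is Canidio's model of moral hazard extended to $T\geq2$ periods. It is case (B) with $\beta<\delta=1$ and
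\[
X_t=B_t+e_t,\qquad \psi_t(e)=\frac{e^2}{2},\qquad E_1=\{0\},\qquad E_t=[0,\bar e]\ \text{ for } t\geq2 .
\]
The bound $\bar e\geq1$ is arbitrary. The $B_t$ are i.i.d., positive, bounded and nondegenerate, with mean $k$. For example, $B_t$ is the second-highest valuation in a second-price auction without reserve. Efficient effort is $1$ in each period $t\geq2$, and $W_1=k+(T-1)(k+\frac12)$.

In an auction with tokens, the auctioneer initially owns the entire stock. Under the \emph{cap policy} with caps $K_1,\dots,K_T>0$, period $t$ unfolds as follows.
\begin{itemize}
\item There are $M_t$ tokens, of which the auctioneer owns a share $a_t\in[0,1]$. He chooses $e_t$.
\item An \emph{early market} for tokens clears at a price $q_t$. At the same time, $N_t\geq0$ new tokens are credited to the auctioneer, who may sell them on this market. The rule is
\begin{equation}\label{eq:rule}
q_tM_t\leq K_t,\qquad\text{with equality if }N_t>0 .
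\end{equation}
\item Valuations are drawn, and the auction determines $X_t$.
\item A \emph{late market} for tokens clears at a price $p_t$. Bidders buy tokens worth $X_t$ and pay with them. These tokens are burned.
\item The auctioneer pays the cost of effort, saves, and consumes.
\end{itemize}
The late market is the one in Canidio's model. Note that rule \eqref{eq:rule} refers only to the price and quantity of tokens.

In equilibrium, the auctioneer acts optimally after every history and markets clear. Short sales are not allowed, and tokens are worthless after period $T$. On each market, the price is at least the expected discounted payoff from holding a token, with equality whenever some tokens are carried forward.\footnote{When payments are burned and next period's stock has a positive value, some tokens must be carried forward. Otherwise an arbitrarily small purchase would become the entire stock.}

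\section{Equilibrium}

I first bound what any financial arrangement can achieve, and then show that the cap policy reaches the bound. Proofs are in the appendix.

\subsection{The first best}

An \emph{arrangement} is any system of transfers between the auctioneer and investors, together with the behavior it induces, in which investors do not lose money in expected present value. It may involve tokens, securities, or both. Let
\[
\Phi(y)\equiv\max\Big\{\sum_{t=1}^T\beta^{t-1}U(C_t)\ :\ C_t\geq0,\ \sum_{t=1}^T\delta^{t-1}C_t\leq y\Big\}
\]
be the utility from owning $y\geq 0$ dollars for sure in period 1. In case (B), $\Phi(y)=y$. In that case I write $u_t$ for the auctioneer's expected continuation payoff at the start of period $t$, with $u_{T+1}=0$.

\begin{lemma}\label{lem:bound}
Consider any arrangement, even one in which effort is contractible. In case (A), the auctioneer's expected utility is at most $\Phi(w_1+W_1)$. In case (B),
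\begin{equation}\label{eq:loss}
u_1\leq W_1-\sum_{t=1}^T\delta^{t-1}\E\big[s_t-r_t(e_t)+\psi_t(e_t)\big]-(\delta-\beta)\sum_{t=2}^T\delta^{t-2}\,\E[u_t].
\end{equation}
In particular, $u_1\leq W_1$ whenever $\E[u_t]\geq0$ for all $t\geq2$.
\end{lemma}

I call $\Phi(w_1+W_1)$ the \emph{first best}. Inequality \eqref{eq:loss} displays the two ways of missing it: inefficient effort, and rents that an impatient auctioneer receives late.

The condition $\E[u_t]\geq0$ holds under every monetary policy, because the auctioneer can always stop working and trading. Some lower bound of this kind is needed in case (B), since otherwise an impatient auctioneer would gain without limit from pure borrowing. Section \ref{sec:dollars} considers contracts that can push $u_t$ below zero.

\subsection{Auction with tokens}

Set $K_{T+1}\equiv0$. The next lemma derives prices in one period from the value of the tokens in the next.

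\begin{lemma}\label{lem:prices}
Consider the cap policy. Suppose that, whatever happens in period $t$, the tokens carried into period $t+1$ will be worth $K_{t+1}$ in total. Then the stock of tokens is worth $X_t+\delta K_{t+1}$ on the late market of period $t$, and
\[
V_t(e_t)\equiv r_t(e_t)+\delta K_{t+1}
\]
on the early market. The $M_t$ old tokens are worth $\min\{K_t,V_t(e_t)\}$. If the auctioneer starts with a share $a$ and chooses effort $e$, his tokens at the early price, less the cost of effort, are worth
\begin{equation}\label{eq:G}
G_t(a,e)\equiv\max\big\{V_t(e)-(1-a)K_t,\ aV_t(e)\big\}-\psi_t(e).
\end{equation}
\end{lemma}

Equation \eqref{eq:G} suggests the choice $K_t=W_t$, under which $V_t(e)-\psi_t(e)\leq K_t$, with equality for efficient effort. By reaching the cap, the auctioneer can obtain $aK_t$ and no more. By staying below it, he obtains $aV_t(e)-\psi_t(e)\leq a\,(V_t(e)-\psi_t(e))\leq aK_t$. Efficient effort is therefore optimal \emph{whatever his holdings}. This is why the value of the token does not depend on who owns it, and why he cannot profit from trading.

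\begin{proposition}[The cap policy is first best]\label{prop:main}
Consider case (A) or (B), and any $T\geq1$. The auctioneer's trades may be public or secret.
\begin{enumerate}
\item[(i)] If $K_t=W_t$ for all $t$, there is an equilibrium in which effort is efficient in every period. With probability one, the auctioneer's revenues net of effort costs are $W_1$ in period 1 and zero afterward. His utility is the first best, $\Phi(w_1+W_1)$.
\item[(ii)] If $K_t=(1-\eta)W_t$ for all $t$, where $\eta\in(0,1)$, an equilibrium exists. In \emph{every} equilibrium, effort is efficient in every period and the auctioneer's utility is at least $\Phi(w_1+(1-\eta)W_1)$.
\end{enumerate}
\end{proposition}

In part (i), an auctioneer without tokens is indifferent between working and shirking. Part (ii) shows that this indifference can be broken at an arbitrarily small cost.

As an illustration, take the quadratic specification with $T=2$, so that $K_2=k+\frac12$. The auctioneer sells all tokens in period 1 for $2k+\frac12$. In period 2 they would be worth $k+e$, so he receives new tokens worth $\max\{e-\frac12,0\}$. He chooses $e=1$ and exactly recovers his cost.

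\subsection{Discussion: which instruments are needed}

The cap policy relies on a market price, and one may worry that the auctioneer will inflate it. But if he holds the price at $K_t/M_t$ when the tokens are worth less, all investors sell to him. He then obtains $V_t(e)-(1-a)K_t-\psi_t(e)$, which is no more than \eqref{eq:G}.

This observation leads to a second implementation. Under the \emph{recall policy}, there is no early market and no minting, and all payments are burned. After choosing effort and before the auction, the auctioneer may buy all outstanding tokens at $K_t/M_t$ each. An auctioneer who already owns the whole stock is deemed to do so.

\begin{proposition}[No early market]\label{prop:recall}
Consider case (B) and the recall policy with $K_t=(1-\eta)W_t$. If $\eta=0$, there is an equilibrium with efficient effort and payoff $W_1$. If $\eta\in(0,1)$, an equilibrium exists, and every equilibrium has efficient effort and a payoff of at least $(1-\eta)W_1$. These statements hold whether or not investors observe effort.
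\end{proposition}

Both policies change the ownership of tokens after effort is chosen and before the late market opens. Canidio's policies act only at the end of a period. They are given by numbers $\sigma_t\geq-1$ and $\tau_t>-1$. The tokens used for payment go to the auctioneer and are multiplied by $(1+\sigma_t)(1+\tau_t)$, all other tokens are multiplied by $1+\tau_t$, and there is no early market. In the equilibria he studies, the auctioneer sells all his tokens in each period.

\begin{proposition}[The cost of end-of-period policies]\label{prop:loss}
Consider the quadratic specification.
\begin{enumerate}
\item[(i)] Under any monetary policy that acts only at the end of each period, however it depends on the history, every equilibrium payoff is at most $W_1-\Delta$, where
\[
\Delta\equiv\frac12-\frac{\big(\max\{1-(1-\beta)k,\,0\}\big)^2}{2(2-\beta)}>0 .
\]
\item[(ii)] There is a $\gamma>0$, depending only on $\beta$, $\bar e$ and the distribution of $B_t$, with the following property. For every $T$, every sequence of numbers $(\sigma_t,\tau_t)$, and every equilibrium in which the auctioneer sells all his tokens in each period, his payoff is at most $W_1-\gamma\,(T-1)$.
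\end{enumerate}
\end{proposition}

If $(1-\beta)k\geq1$, then $\Delta=\frac12$, which is the entire net value of one period's effort. Part (ii) shows that the loss is not confined to the last period. The first best requires paying the auctioneer exactly his cost of effort. A fixed $\sigma_t$ instead pays him a multiple of the previous period's revenues, which are random.

\section{Extension: tokens vs.\ dollars}\label{sec:dollars}

I now consider case (B) and allow for payments in dollars. Let $d_t\in[0,X_t]$ be the part of the period-$t$ revenues that the auctioneer collects in dollars. Thus $d_t=0$ in an auction with tokens and $d_t=X_t$ in an auction with dollars. In a \emph{mixed} auction, the arrangement may split payments in any way.

As in \cite{canidio2023}, misappropriation concerns dollars only. The auctioneer can hide any $x\in[0,d_t]$ at a cost $c\,f(x)$, and he declares $d_t-x$. Here $c\geq0$, and $f$ is continuous and nondecreasing, with $f(0)=0$ and $f(x)>0$ for $x>0$.

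Contracts may depend on the whole history of declarations, prices, messages and voluntary payments. They cannot cancel or alter the auctions. The payment that a contract can \emph{force} the auctioneer to make in a period is restricted in one of two ways.
\begin{itemize}
\item Under \emph{limited liability}, it cannot exceed the amount he declares in that period.
\item Under \emph{unlimited liability}, it can be arbitrarily large, except that nothing can be collected in a period in which he declares nothing.
\end{itemize}
The second rule is my reading of Canidio's contracts, which may impose penalties but raise no outside finance when $c=0$. Because I also allow messages and voluntary payments, the class of contracts here is larger than his.

The following table defines $\pi(X)$, the amount that the auctioneer can be sure to keep out of revenues $X$, net of the cost of hiding.
\begin{center}
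\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|cc}
 & Limited liability & Unlimited liability\\ \hline
Tokens & $0$ & $0$\\
Dollars & $\max_{0\leq x\leq X}\{x-cf(x)\}$ & $X-cf(X)$\\
Mixed & $0$ & $\min_{0\leq x\leq X}\{x-cf(x)\}$
\end{tabular}
\end{center}
The payoff he can guarantee himself in period $t$ is then
\[
\omega_t\equiv\sup_{e\in E_t}\big\{\E[\pi(X_t)\mid e]-\psi_t(e)\big\}.
\]

\begin{proposition}[The optimal payoff]\label{prop:value}
In each of the six cases, for every $T$ and every $c\geq0$, the auctioneer's highest equilibrium payoff over all arrangements is
\begin{equation}\label{eq:value}
W_1-\sum_{t=2}^T\big(\delta^{t-1}-\beta^{t-1}\big)\,\omega_t .
\end{equation}
It is attained with efficient effort and without misappropriation on the equilibrium path.
\end{proposition}

Once the arrangement is designed optimally, the currency matters only through $\omega_t$. This is the part of the period-$t$ surplus that cannot be sold in advance.

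\begin{corollary}\label{cor:threshold}
Compare the optimal arrangements.
\begin{enumerate}
\item[(i)] Under limited liability, the auction with tokens is at least as good as every auction with dollars and every mixed auction, for every $c$.
\item[(ii)] Under unlimited liability, in the quadratic specification, let
\[
c^*\equiv\max_{e\in[0,\bar e]}\frac{k+e-e^2/2}{\E[f(B_t+e)]}.
\]
Tokens are strictly better than dollars if $c<c^*$, equally good if $c=c^*$, and strictly worse if $c>c^*$.
\item[(iii)] If in addition $f(x)=x$, then $c^*=1$. For $c\leq1$, the advantage of tokens is
\[
\Big((1-c)k+\frac{(1-c)^2}{2}\Big)\sum_{j=1}^{T-1}(1-\beta^j).
\]
\end{enumerate}
\end{corollary}

\paragraph{Discussion}
Canidio attributes the advantage of dollars at high $c$ to the richer state-contingent payments that securities allow. Formula \eqref{eq:value} shows that, against an optimal token, dollars win only when $\omega_t<0$ for some $t$, that is, when a contract can leave the auctioneer worse off than having no auction at all. For example, Canidio's two-period benchmark has effort $1$ and gives all period-2 revenues to investors, so that $u_2=-\frac12$. Its payoff exceeds $W_1$ by $(1-\beta)/2$, which is exactly the gain from a personal loan of $\frac12$. With linear costs, dollars can win only if hiding a dollar costs more than a dollar.

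The assumption that auctions cannot be cancelled matters for this comparison. A dollar contract that shuts the auction down after a missed payment would also hold the auctioneer to zero. Tokens do so while the object is still sold.

\section{Extension: lasting effort and correlated demand}\label{sec:general}

Return to the auction with tokens, in case (A) or (B). Let $h_t$ be the history of efforts, revenues and public news at the start of period $t$, with $h_1$ given. This history is observable but need not be contractible. The cost $\psi_t(h_t,e)\geq0$ may now depend on it, with some effort always costless. The joint distribution of $X_t$ and of the next news may also depend on $(h_t,e_t)$. Define $W_{T+1}\equiv0$ and
\begin{align*}
V_t(h_t,e)&\equiv\E\big[X_t+\delta W_{t+1}(h_{t+1})\mid h_t,e\big],\\
W_t(h_t)&\equiv\max_{e\in E_t}\{V_t(h_t,e)-\psi_t(h_t,e)\}.
\end{align*}
I assume that $V_t$ and $\psi_t$ are continuous in effort and measurable in the history, and that $W_t>0$ for $t\leq T$. Effort is efficient if it attains $W_t(h_t)$.

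The right cap is now $W_t(h_t)$, which cannot be written into the policy. It can, however, be left to the token holders. Under the \emph{delegated cap policy}, a representative of the investors names a cap $K_t>0$ at the start of each period $t\geq2$, before effort is chosen, so as to maximize the value of their tokens. There is no minting in period 1. Everything else is as in Section \ref{sec:model}.

\begin{proposition}[Delegated cap]\label{prop:general}
Suppose that the auctioneer's trades are secret. The delegated cap policy has an equilibrium in which $K_t=W_t(h_t)$, effort is efficient, and the auctioneer's utility is $\Phi(w_1+W_1(h_1))$. No arrangement does better in case (A), and none with $\E[u_t]\geq0$ for all $t\geq2$ does better in case (B).
\end{proposition}

A lower cap would leave money to the auctioneer, and a higher one would lead him to stop working. Investors therefore choose the efficient cap in their own interest, and they absorb all news about future demand.

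\section{Conclusions}

Burning lets an auctioneer sell his future revenues, and minting above a cap pays him for the effort that produces them. Together, the two rules deliver efficient effort, full insurance and fully front-loaded revenues. Contracts in dollars improve on this outcome only when they can impose losses on the auctioneer.

Two limitations remain. First, like \cite{canidio2023}, I assume commitment to the monetary policy and a frictionless token market. An auctioneer who could renegotiate the cap before choosing effort might capture some rents. Second, the first best requires either that investors observe effort or that the auctioneer is risk neutral and cash abundant. I do not characterize the optimal policy when both conditions fail.

\appendix

\section{Mathematical derivations}

\begin{proof}[Proof of Lemma \ref{lem:bound}]
Bidders pay $X_t$ in period $t$, investors do not lose in expectation, and any cost of hiding is nonnegative. Hence
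\begin{equation}\label{eq:budget}
\sum_{t=1}^T\delta^{t-1}\E[C_t]\leq w_1+\sum_{t=1}^T\delta^{t-1}\E[r_t(e_t)-\psi_t(e_t)]\leq w_1+W_1 .
\end{equation}
In case (A), the numbers $\E[C_t]$ are therefore feasible in the problem defining $\Phi(w_1+W_1)$. Jensen's inequality gives $\E[U(C_t)]\leq U(\E[C_t])$, and the claim follows.

In case (B), $\E[C_t]=\E[u_t]-\beta\E[u_{t+1}]$. Therefore
\[
\sum_{t=1}^T\delta^{t-1}\E[C_t]=u_1+(\delta-\beta)\sum_{t=2}^T\delta^{t-2}\E[u_t].
\]
Substituting this into the first inequality of \eqref{eq:budget} gives \eqref{eq:loss}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prices}]
Let $S_t$ be the number of tokens carried into period $t+1$. Clearing of the late market requires $p_t(M_t+N_t)=X_t+p_tS_t$. If $t<T$, then $K_{t+1}>0$, so $S_t>0$ and $p_tS_t=\delta K_{t+1}$. If $t=T$, then $p_tS_t=0=\delta K_{T+1}$. The stock is thus worth $X_t+\delta K_{t+1}$ on the late market.

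All tokens are carried from the early market to the late one, so $q_t(M_t+N_t)=V_t(e_t)$. If $V_t(e_t)\leq K_t$, rule \eqref{eq:rule} forces $N_t=0$. If $V_t(e_t)>K_t$, it forces $N_t>0$ and $q_tM_t=K_t$. Hence $q_tM_t=\min\{K_t,V_t(e_t)\}$.

Investors own a share $1-a$ of the old tokens, and the auctioneer owns everything else. His tokens are therefore worth $V_t(e)-(1-a)\min\{K_t,V_t(e)\}$, which gives \eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $K_t=(1-\eta)W_t$ with $\eta\in[0,1)$.

\emph{Step 1: the choice of effort.} Since $K_t-\delta K_{t+1}=(1-\eta)s_t$,
\begin{equation}\label{eq:key}
V_t(e)-\psi_t(e)\leq K_t+\eta s_t ,
\end{equation}
with equality if and only if $e$ is efficient. The two branches of \eqref{eq:G} then satisfy
\begin{align}
V_t(e)-(1-a)K_t-\psi_t(e)&\leq aK_t+\eta s_t,\label{eq:branch1}\\
aV_t(e)-\psi_t(e)\leq a\big(V_t(e)-\psi_t(e)\big)&\leq aK_t+a\eta s_t ,\label{eq:branch2}
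\end{align}
where \eqref{eq:branch2} uses $\psi_t\geq0$ and $a\in[0,1]$. Equality holds in \eqref{eq:branch1} if and only if $e$ is efficient. Hence $\max_eG_t(a,e)=aK_t+\eta s_t$, and efficient effort attains this maximum.

If $\eta>0$, only efficient effort attains it. Indeed, for $a<1$ the bound in \eqref{eq:branch2} is strictly smaller, and for $a=1$ the two branches coincide. Finally, equality in \eqref{eq:key} implies $V_t(e)\geq K_t$ for every efficient $e$.

\emph{Step 2: backward induction.} In case (A), set $U(C)=-\infty$ for $C<0$. Define
\[
J_T(y)\equiv U(y+\eta s_T),\qquad J_t(y)\equiv\max_{y'\geq0}\big\{U(y+\eta s_t-\delta y')+\beta J_{t+1}(y')\big\}.
\]
Each $J_t$ is concave, finite for $y\geq0$, and strictly increasing where it is finite. In case (B), it is affine with slope one, and $y'=0$ is optimal because $\beta\leq\delta$.

I claim that, after any history at which the auctioneer starts period $t$ with savings $w$ and a share $a$, the old tokens are worth $K_t$ and his continuation utility is $J_t(w+aK_t)$. For $\eta>0$ the claim concerns every equilibrium. For $\eta=0$ it concerns the equilibrium being constructed.

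Let $t=T$, or suppose that the claim holds for $t+1$. Then Lemma \ref{lem:prices} applies in period $t$, whatever investors believe about the auctioneer's holdings. Suppose he chooses effort $e$ and holds a share $b$ of the stock during the auction. His resources on the late market, net of the cost of effort, are
\[
w+G_t(a,e)+b\,\big(X_t-r_t(e)\big).
\]
If $t<T$, entering the next period with savings $w'$ and a share $a'$ costs $\delta y'$ and yields $J_{t+1}(y')$, where $y'=w'+a'K_{t+1}\geq0$. If $t=T$, he consumes his resources. In both cases his expected utility is at most
\[
\E\Big[J_t\big(w+G_t(a,e)-\eta s_t+b(X_t-r_t(e))\big)\Big]\leq J_t\big(w+G_t(a,e)-\eta s_t\big),
\]
by Jensen's inequality. He attains the right-hand side with $b=a'=0$ and optimal savings.

Optimal effort therefore maximizes $G_t(a,\cdot)$, and by Step 1 his utility is $J_t(w+aK_t)$. Efficient effort is optimal. If $\eta>0$ it is the only optimal choice, and if $\eta=0$ I select it. Then $V_t(e_t)\geq K_t$, so the old tokens are worth $K_t$. This proves the claim. It also shows that efficient effort, selling all tokens on the early market, and saving optimally form an equilibrium at the prices of Lemma \ref{lem:prices}.

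\emph{Step 3: payoffs.} Since $a_1=1$, the auctioneer's utility is $J_1(w_1+K_1)$. Every nonnegative consumption plan with present value at most $w_1+K_1$ is feasible in the recursion defining $J_1$. Hence $J_1(w_1+K_1)\geq\Phi(w_1+K_1)$, which proves (ii).

If $\eta=0$, net revenues in the equilibrium above are $G_1=W_1$ in period 1 and $G_t=0$ for $t\geq2$, because $a_t=0$. His utility is then $\Phi(w_1+W_1)$, which proves (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:recall}]
I show by backward induction that the tokens are recalled in period $t$, and that an auctioneer with a share $a$ has continuation payoff $aK_t+\eta\sum_{j\geq t}\beta^{j-t}s_j$.

Let $t=T$, or suppose this holds for $t+1$. The tokens carried forward then pay $K_{t+1}$ in total. As in Lemma \ref{lem:prices}, the stock is worth $X_t+\delta K_{t+1}$ on the late market, regardless of beliefs about effort. Carrying a share $a'$ forward costs the auctioneer $\delta a'K_{t+1}$ and is worth $\beta a'K_{t+1}$ to him, so selling everything is optimal.

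His expected payoff in period $t$ is then $V_t(e)-(1-a)K_t-\psi_t(e)$ if he recalls, and $aV_t(e)-\psi_t(e)$ if he does not. By \eqref{eq:branch1} and \eqref{eq:branch2}, efficient effort followed by recall is optimal and yields $aK_t+\eta s_t$. If $\eta>0$, nothing else is optimal. If $\eta=0$, I select this choice. The result follows from $a_1=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loss}]
The auctioneer can always stop working and trading, so $u_t\geq0$. In the quadratic specification, \eqref{eq:loss} reads
\begin{equation}\label{eq:L}
W_1-u_1\geq L\equiv\sum_{t=2}^T\E\Big[\frac{(1-e_t)^2}{2}+(1-\beta)u_t\Big].
\end{equation}

\emph{Part (i).} In period $T$, the stock is worth $X_T$ on the late market. An auctioneer who starts that period with a share $a$ therefore maximizes $a(k+e)-e^2/2$. He chooses $e_T=a$ and obtains $u_T=ak+a^2/2$. The last term of \eqref{eq:L} is thus the expectation of
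\[
\frac{(1-a)^2}{2}+(1-\beta)\Big(ak+\frac{a^2}{2}\Big)=\frac12-a\big(1-(1-\beta)k\big)+\frac{(2-\beta)a^2}{2}.
\]
The minimum of this expression over $a\in[0,1]$ is $\Delta$, and the other terms of \eqref{eq:L} are nonnegative. Since $\beta<1$, we have $\Delta>0$.

\emph{Part (ii).} Fix $t\geq2$. Let $\E_t$ denote the expectation at the start of period $t$, and let $y_t$ be the auctioneer's expected revenues from selling his tokens in that period. There are two cases.

If investors carried tokens out of period $t-1$, then $p_{t-1}=(1+\tau_{t-1})\E_t[p_t]$. The auctioneer holds $(1+\sigma_{t-1})(1+\tau_{t-1})X_{t-1}/p_{t-1}$ tokens, so $y_t=(1+\sigma_{t-1})X_{t-1}$.

Otherwise he owns the whole stock, which is worth at least $X_t$ on the late market. Zero effort then guarantees him $k$, so $u_t\geq k$.

Now define
\[
Z_t\equiv u_t+\E_t[u_{t+1}]+\tfrac12\E_t\big|e_t^2-1\big| .
\]
The identity $u_t=y_t-\frac12\E_t[e_t^2]+\beta\E_t[u_{t+1}]$ implies $Z_t\geq|y_t-\frac12|$. Also $Z_t\geq u_t$. In both cases, therefore,
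\[
Z_t\geq\min\big\{k,\ \big|(1+\sigma_{t-1})X_{t-1}-\tfrac12\big|\big\}.
\]
Because $B_{t-1}$ is independent of $e_{t-1}$, it follows that
\[
\E[Z_t]\geq\kappa\equiv\inf_{\lambda\geq0,\ e\in[0,\bar e]}\E\Big[\min\big\{k,\ \big|\lambda(B_1+e)-\tfrac12\big|\big\}\Big].
\]
The last expectation is continuous in $(\lambda,e)$. It is strictly positive because $B_1$ is nondegenerate. It converges to $k$ as $\lambda\to\infty$, uniformly in $e$, because $B_1>0$. Hence $\kappa>0$.

Using $z\leq\kappa/2+z^2/(2\kappa)$, for every $e\in[0,\bar e]$ we have
\[
\frac{|e^2-1|}{2}\leq\frac{(1+\bar e)|1-e|}{2}\leq\frac{\kappa}{2}+\frac{(1+\bar e)^2}{4\kappa}\cdot\frac{(1-e)^2}{2}.
\]
Summing the inequalities $\E[Z_t]\geq\kappa$ over $t=2,\dots,T$ then gives
\[
\frac{(T-1)\kappa}{2}\leq2\sum_{t=2}^T\E[u_t]+\frac{(1+\bar e)^2}{4\kappa}\sum_{t=2}^T\E\Big[\frac{(1-e_t)^2}{2}\Big]\leq mL,
\]
where $m\equiv\max\{2/(1-\beta),\,(1+\bar e)^2/(4\kappa)\}$. The claim holds with $\gamma=\kappa/(2m)$.
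\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:value}]
\emph{Upper bound.} From any period $t$ onward, the auctioneer can stop trading and stop making voluntary payments. Under limited liability, hiding $x\leq d_j$ in period $j$ leaves him at least $x-cf(x)$. Under unlimited liability, hiding everything leaves him at least $d_j-cf(d_j)$. In each of the six cases he can therefore keep at least $\pi(X_j)$. Choosing efforts that approach the suprema $\omega_j$ shows that $u_t\geq\sum_{j\geq t}\beta^{j-t}\omega_j$. Substitute this into \eqref{eq:loss} and use
\[
(\delta-\beta)\sum_{t=2}^j\delta^{t-2}\beta^{j-t}=\delta^{j-1}-\beta^{j-1}.
\]
It follows that $u_1$ is at most \eqref{eq:value}.

\emph{Attainment when $\pi\equiv0$.} Here $\omega_t=0$, and Proposition \ref{prop:main} attains the bound. This covers the auction with tokens and the mixed auction under limited liability.

For the other cases, let $F_t\equiv s_t-\omega_t$, which is nonnegative because $\pi(X)\leq X$. Fix a penalty $P\geq cf(\bar X)$.

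\emph{Attainment with dollars.} In period 1, the auctioneer keeps his revenues and receives $\sum_{t\geq2}\delta^{t-1}F_t$ from investors. In each period $t\geq2$, he may pay them $F_t$ before the auction, in which case he keeps $X_t$. If he does not pay, he owes everything he declares under limited liability, and he owes $P$ after any positive declaration under unlimited liability. In either case he then nets at most $\pi(X_t)$. No choice affects later periods.

Not paying thus yields at most $\omega_t$. Paying yields at most $s_t-F_t=\omega_t$, with equality for efficient effort. It is therefore optimal to choose efficient effort and pay. Investors break even, and the auctioneer obtains
\begin{equation}\label{eq:attain}
s_1+\sum_{t=2}^T\delta^{t-1}F_t+\sum_{t=2}^T\beta^{t-1}\omega_t ,
\end{equation}
which equals \eqref{eq:value}.

\emph{Attainment in the mixed auction under unlimited liability.} Here $\omega_t\leq0$, so $F_t>0$. Use the recall policy with $K_t=F_t+\delta K_{t+1}$ for $t\geq2$. In period 1, and in any period with a recall, all payments are in tokens. In a period without a recall, $d_t$ is the smallest minimizer of $x-cf(x)$ on $[0,X_t]$, and the rest is paid in tokens and burned. Any positive declaration then triggers the penalty $P$, payable to a designated investor.

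I show by backward induction that, for $t\geq2$, recall is optimal and a share $a$ gives the continuation payoff $aK_t+\sum_{j\geq t}\beta^{j-t}\omega_j$. As in the proof of Proposition \ref{prop:recall}, selling everything on the late market is optimal. With recall, the auctioneer's period-$t$ payoff is at most
\[
s_t+\delta K_{t+1}-(1-a)K_t=aK_t+\omega_t,
\]
with equality for efficient effort. Without recall, it is at most
\[
a\big(\E[X_t-d_t\mid e]+\delta K_{t+1}\big)+\E[d_t-cf(d_t)\mid e]-\psi_t(e).
\]
This expression is affine in $a$. It is at most $\omega_t$ when $a=0$, and at most $s_t+\delta K_{t+1}=K_t+\omega_t$ when $a=1$. It is therefore at most $aK_t+\omega_t$, which completes the induction. His period-1 payoff is $s_1+\delta K_2$, so his total payoff is again \eqref{eq:attain}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
With tokens, $\omega_t=0$. Under limited liability, $\pi\geq0$ and some effort is costless, so $\omega_t\geq0$ in all cases. This proves (i).

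For (ii), let $H(e)\equiv\E[f(B_t+e)]$, which is continuous and strictly positive. With dollars, for every $t\geq2$,
\[
\omega_t=\max_{e\in[0,\bar e]}H(e)\Big(\frac{k+e-e^2/2}{H(e)}-c\Big),
\]
which has the sign of $c^*-c$. By \eqref{eq:value}, the advantage of tokens is $\omega_2\sum_{j=1}^{T-1}(1-\beta^j)$.

For (iii), the ratio defining $c^*$ is $1-e^2/(2(k+e))$, whose maximum is $1$. If $c\leq1$, then $(1-c)(k+e)-e^2/2$ is maximized at $e=1-c$, so $\omega_2=(1-c)k+(1-c)^2/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
By the recursion defining $W_t$, no effort strategy generates an expected discounted surplus above $W_1(h_1)$. The upper bound then follows as in Lemma \ref{lem:bound}.

For a cap $K$, let $G(a,e)$ be given by \eqref{eq:G}, with $K$, $V_t(h_t,e)$ and $\psi_t(h_t,e)$ in place of $K_t$, $V_t(e)$ and $\psi_t(e)$. In period 1, $a=1$ and $G$ does not depend on $K$. Consider the following profile.
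\begin{itemize}
\item The representative always names $W_t(h_t)$.
\item After any cap, the auctioneer chooses an effort that maximizes $G(a,\cdot)$, and an efficient one whenever possible. He sells all his tokens on the early market, buys none, and saves optimally.
\item Investors believe that $a_t=0$ for $t\geq2$. This is consistent with the auctioneer's strategy, since his trades are secret.
\end{itemize}

\emph{Prices.} If $K\leq W_t(h_t)$, the first branch of $G$ has maximum $W_t-(1-a)K\geq aW_t$, attained by efficient effort, while the second is at most $aW_t$. Effort is then efficient, $V_t\geq W_t\geq K$, and the old tokens are worth $K$. Under the profile, the tokens carried into period $t+1$ are thus worth $W_{t+1}(h_{t+1})$, whoever holds them. As in Lemma \ref{lem:prices}, the stock is worth $X_t$ plus the conditional expectation of $\delta W_{t+1}(h_{t+1})$ on the late market, and $V_t(h_t,e_t)$ on the early market.

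\emph{The auctioneer.} Let $J_t$ be as in the proof of Proposition \ref{prop:main}, with $\eta=0$. Let $t=T$, or suppose that his utility from period $t+1$ is $J_{t+1}(w'+a'W_{t+1}(h_{t+1}))$. Tokens carried forward have the same expected return as the risk-free asset, and tokens held during the auction have zero expected return. Applying Jensen's inequality to each, his utility after effort $e$ is at most $J_t(w+G(a,e))$, with equality if he holds no tokens and saves optimally. His strategy is therefore optimal after every cap. When $K=W_t(h_t)$ it yields $J_t(w+aW_t(h_t))$, which completes the induction.

\emph{The representative.} A cap $K\leq W_t(h_t)$ makes the old tokens worth $K$. If $K>W_t(h_t)$, then
\[
G(0,e)=\max\{V_t(h_t,e)-\psi_t(h_t,e)-K,\ -\psi_t(h_t,e)\},
\]
and the first term is strictly negative. The auctioneer therefore chooses a costless effort, and the old tokens are worth at most $V_t=V_t-\psi_t\leq W_t(h_t)$. Naming $W_t(h_t)$ is thus optimal.

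Finally, the auctioneer's utility is $J_1(w_1+W_1(h_1))=\Phi(w_1+W_1(h_1))$.
\end{proof}

\end{document}
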